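\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Xbf}{\mathbf{X}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\liso}{\overset{\sim}{\lto}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}

\newcounter{segno}[section]
\renewcommand{\thesegno}{\thesection.\arabic{segno}}
\newcommand{\segment}[2]{\par\bigskip\refstepcounter{segno}%
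  \noindent\textbf{(\thesegno)\ #1.}\label{#2}\par\nopagebreak
  \smallskip\noindent\ignorespaces}
\numberwithin{equation}{segno}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The supersingular locus for $\GU(1,n-1)$\\ via finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\scshape Abstract.\ }
Vollaard and Wedhorn showed that the Rapoport-Zink space which uniformizes the
supersingular locus for $\GU(1,n-1)$ at an inert prime is covered by
Deligne-Lusztig varieties, whose incidence is governed by a Bruhat-Tits
building. We give a short proof of their theorem. A closed stratum classifies
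Lagrangian subgroups of one finite group scheme, and we list these subgroups
over an arbitrary base by splitting a Lie algebra into two eigenspaces. This
identifies the stratum with the Deligne-Lusztig variety as a functor. No
crystals, displays or deformation theory of $p$-divisible groups are needed.

\section*{Introduction}

Consider a PEL Shimura variety for a unitary similitude group of signature
$(1,n-1)$, $n>1$, with hyperspecial level at an inert prime $p>2$. By
\cite{RZ}~Theorem~6.30, its supersingular locus is uniformized by the reduced
subscheme of a formal moduli space $\Ncal$ of quasi-isogenies of $p$-divisible
groups. This space is the disjoint union of the loci $\Ncal_i$ where the
quasi-isogeny has height $ni$, with $ni$ even. We fix one such $i$ throughout.

The moduli problem comes with a hermitian space $\Nbf_0$ of dimension $n$ over
$\QQ_{p^2}$, whose form we scale by $p^{-i}$. Let $\Lcal$ be the set of lattices
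$\Lambda\subset\Nbf_0$ with $p\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$.
These are the vertices of the Bruhat-Tits building of $\SU(\Nbf_0)$. The
hermitian $\FF_{p^2}$-space $V_\Lambda=\Lambda/p\Lambda^\vee$ has odd dimension
$2t(\Lambda)+1$. Its subspaces of dimension $t(\Lambda)+1$ which contain their
orthogonal form a generalized Deligne-Lusztig variety $Y_\Lambda$ of
$\SU(V_\Lambda)$. On the other hand, $\Lambda$ determines a closed subfunctor
$\Ncal_\Lambda$ of $\Ncal_i\otimes\FF_{p^2}$, see~\eqref{Strata}. The main result
of Vollaard and Wedhorn \cite{VW}, which builds on Vollaard's paper \cite{Vo},
consists of the following two theorems.

\begin{thmA}
For every $\Lambda\in\Lcal$ there is an isomorphism
$\Ncal_\Lambda\cong Y_\Lambda$ over $\FF_{p^2}$. This is a smooth, projective,
geometrically irreducible scheme of dimension $t(\Lambda)$, and its isomorphism
class depends only on $t(\Lambda)$.
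\end{thmA}

\begin{thmB}
Let $\Lambda,\Lambda'\in\Lcal$.
\begin{enumerate}
\item[(1)] The inclusions $\Ncal_{\Lambda'}\subset\Ncal_\Lambda$ and
$\Lambda'\subset\Lambda$ are equivalent.
\item[(2)] $\Ncal_\Lambda$ meets $\Ncal_{\Lambda'}$ exactly when
$\Lambda\cap\Lambda'\in\Lcal$. Their scheme-theoretic intersection is then
$\Ncal_{\Lambda\cap\Lambda'}$.
\item[(3)] Let $\Ncal^0_\Lambda$ be obtained from $\Ncal_\Lambda$ by removing
the finitely many $\Ncal_{\Lambda''}$ properly contained in it. Every point of
$\Ncal_i$ lies in $\Ncal^0_\Lambda$ for exactly one $\Lambda$.
\item[(4)] $\Ncal^0_\Lambda$ is a dense open subscheme of $\Ncal_\Lambda$.
\end{enumerate}
\end{thmB}

We prove both theorems, starting from the definition of $\Ncal$, together with
the following consequence. The further topics of \cite{VW} (Ekedahl-Oort strata,
the complete intersection property, numbers of components) are not treated here.

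\begin{corC}
The scheme $\Ncal_{i,\red}$ is geometrically connected. Its irreducible
components are the $\Ncal_\Lambda$ with $t(\Lambda)=[(n-1)/2]$, so all of them
have dimension $[(n-1)/2]$.
\end{corC}

The heart of the matter is the isomorphism in Theorem~A. In \cite{VW} a morphism
is constructed from universal vector extensions. It is then studied by means of
the description of points in \cite{Vo}, Zink's windows over imperfect fields,
Grothendieck-Messing theory and Zariski's main theorem. The shortest later
argument known to us is that of Liu, Tian, Xiao, Zhang and Zhu
(\cite{LTXZZ}~\S4; see \cite{HTX} and \cite{FHI} for the same method in other
cases). It defines the morphism by the Hodge filtration, checks bijectivity on
geometric points, and compares tangent spaces by Grothendieck-Messing theory.
The group-theoretic method of G\"ortz and He \cite{GH} describes the strata only
up to perfection.

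Here we compute $\Ncal_\Lambda(S)$ for all $S$ at once. Its elements are certain
Lagrangian subgroups $H$ of a constant self-dual finite group scheme $G$. The
group $G$ is an extension of $G''$ by $G'$, both killed by Frobenius and
Verschiebung, with $\Lie G''=V_\Lambda$. The quadratic ring $O_K$ of the moduli
problem acts on $\Lie G'$ and $\Lie G''$ through \emph{different} characters. A
subbundle $U$ of $V_\Lambda\otimes\Ocal_S$ defines a subgroup $P_U\supset G'_S$,
and the subgroups $H$ which belong to $U$ are the $O_K$-linear splittings of
\[
0\lto G'_S/P_U^\perp\lto P_U/P_U^\perp\lto P_U/G'_S\lto0 .
\]
A splitting can exist only if Frobenius kills the middle term, and this happens
precisely when $U$ is isotropic. In that case self-duality shows that
Verschiebung kills it too. The sequence is then just a sequence of vector
bundles, and the two characters split it uniquely. Thus representability,
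projectivity and reducedness of $\Ncal_\Lambda$ need no separate proofs. Besides
the foundations of $\Ncal$ in \cite{RZ}, we use only Dieudonn\'e theory over
perfect fields, Cartier duality, the Lie theory of groups of height one, and
Lang's theorem.

The construction of families from subbundles of a Lie algebra goes back to
Moret-Bailly \cite{MB}. The closest model for our argument is Hoeve's treatment
of the Siegel case (\cite{Ho}~\S3), where $G$ itself is killed by Frobenius and
Verschiebung. That Fermat equations express the vanishing of Frobenius on the
kernel of a descended polarization is known from the flag type quotients of Li
and Oort \cite{LO}. What we add is that the $O_K$-action completes such a
quotient in exactly one way (Proposition~\ref{Split}), and that every point of
$\Ncal_\Lambda$, over any base, is so obtained (Proposition~\ref{Exhaust}). The
objects $\Lcal$, $\Ncal_\Lambda$ and $G$ are taken from \cite{Vo} and \cite{VW}.
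The auxiliary results on lattices and on $Y_\Lambda$ are known. We include short
proofs, with their sources, so that no lemma of these two papers is assumed.

Section~1 recalls the moduli space and attaches a vertex to each of its points.
Section~2 treats $Y_\Lambda$. Theorem~A is proved in Section~3, and Theorem~B
and Corollary~C in Section~4.

%------------------------------------------------------------------

\section{The moduli space $\Ncal$ and its vertex lattices}

\segment{The moduli problem}{Moduli}
Write $\FF=\FF_{p^2}$ and $\ZZ_{p^2}=W(\FF)$. Let $K$ be the unramified
quadratic extension of $\QQ_p$ and let
$\varphi_0,\varphi_1\colon O_K\to\ZZ_{p^2}$ be the two isomorphisms. Every
$O_K\otimes_{\ZZ_p}\ZZ_{p^2}$-module decomposes as $E=E_0\oplus E_1$, where $O_K$
acts on $E_j$ through $\varphi_j$. We say that $E$ has \emph{type $j$} if
$E=E_j$. A $p$-divisible group $X$ with $O_K$-action has \emph{signature
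$(1,n-1)$} if $(\Lie X)_0$ and $(\Lie X)_1$ have ranks $1$ and $n-1$.

As in \cite{VW}~(1.4), fix such a group $\Xbf$ over $\FF$, with a principal
polarization $\lambda_\Xbf$ whose Rosati involution is the conjugation of $O_K$,
and with $\Fcal=\Vcal$ on its covariant Dieudonn\'e module $\Mbf$. Put
$\lambda=p^{-i}\lambda_\Xbf$. For an $\FF$-scheme $S$, a point of $\Ncal_i(S)$ is
an isomorphism class of $p$-divisible groups $X$ over $S$ with a quasi-isogeny
$\rho\colon X\to\Xbf_S$, subject to two conditions: the action of $O_K$
transported by $\rho$ is an action by endomorphisms, of signature $(1,n-1)$, and
$\rho^*\lambda$ is a principal polarization. By \cite{RZ}~Corollary~3.40 this
functor is a formal scheme, locally formally of finite type over $\FF$.

\segment{Dieudonn\'e lattices}{Lattices}
Let $\Nbf=\Mbf[1/p]=\Nbf_0\oplus\Nbf_1$ and let $\langle\ ,\ \rangle$ be the
alternating form given by $\lambda$. Both summands are totally isotropic, and
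$\Fcal$ interchanges them. Choose $\delta\in\ZZ_{p^2}^\times$ with
$\delta^\sigma=-\delta$. Then
\[
\{x,y\}:=\delta\langle x,\Fcal y\rangle=p\delta\langle x,\Vcal^{-1}y\rangle
\]
is a nondegenerate hermitian form on $\Nbf_0$.

The letter $k$ always denotes an algebraically closed extension of $\FF$, and a
subscript $k$ on a $\ZZ_{p^2}$-module denotes its extension to $W(k)$. On
$\Nbf_{0,k}$ the same formula defines a form which is linear in $x$ and
$\sigma$-linear in $y$. For a lattice $L$ in $\Nbf_0$ or $\Nbf_{0,k}$ we put
\[
L^\vee=\{\,x\mid \{x,L\}\text{ is integral}\,\},\qquad L^\sharp=pL^\vee .
\]
The index $[L:L']$ is the length of $L/L'$, extended additively to all pairs of
lattices. The operator $\tau=\Fcal\Vcal^{-1}=\mathrm{id}\otimes\sigma^2$
satisfies $[L:\tau L]=0$. By Dieudonn\'e's theorem in slope zero, $\tau L=L$ if
and only if $L$ is \emph{rational}, that is, $L=\Gamma_k$ for a lattice
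$\Gamma\subset\Nbf_0$.

Every $O_K$-stable lattice of $\Nbf$ or $\Nbf_k$ can be written uniquely as
\[
M(L,Q):=L\oplus\Vcal^{-1}Q
\]
with lattices $L,Q$ in the summand of type $0$. The definitions give
\begin{gather}
\Vcal M(L,Q)=M(Q,p\tau^{-1}L),\qquad \Fcal M(L,Q)=M(\tau Q,pL),\label{FV}\\
(M(L,Q)^\perp)_0=Q^\sharp,\qquad
M(L,Q)^\perp=M(Q^\sharp,L^\sharp)\ \text{ if $L$ is rational},\label{Dual}
\end{gather}
where $\perp$ is the dual lattice for $\langle\ ,\ \rangle$. Recall that the
group with Dieudonn\'e module $M$ has Lie algebra $M/\Vcal M$, and that its
Frobenius morphism corresponds to $\Vcal$. Hence the Dieudonn\'e lattice $M(L,Q)$
of a point of $\Ncal_i(k)$ satisfies
\begin{equation}\label{Point}
L=Q^\sharp,\qquad Q+\tau Q\subset L,\qquad [L:Q]=1 .
\end{equation}

\segment{Vertex lattices}{Vertices}
Call a lattice $\Gamma\subset\Nbf_0$ \emph{integral} if
$\Gamma\subset\Gamma^\vee$. Thus $\Lcal$ consists of the integral lattices
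$\Lambda$ with $\Lambda^\sharp\subset\Lambda$. An integral lattice which contains
a member of $\Lcal$ is itself in $\Lcal$.

For any two lattices in $\Nbf_0$ we have
$[\Gamma:\Gamma^\sharp]-[\Gamma':\Gamma'^\sharp]=2[\Gamma:\Gamma']$. For
$\Gamma=\Vcal\Mbf_1$ we get $\Gamma^\sharp=p^i\Mbf_0$ from~\eqref{Dual}, so
$[\Gamma:\Gamma^\sharp]=ni-1$. This index is therefore odd for every lattice. For
$\Lambda\in\Lcal$ we write it as $2t(\Lambda)+1$. It is the dimension of
$V_\Lambda=\Lambda/\Lambda^\sharp$, on which $\{\ ,\ \}$ induces a nondegenerate
hermitian form. If $\Lambda'\subset\Lambda$ both lie in $\Lcal$, then
\begin{equation}\label{Type}
\Lambda^\sharp\subset\Lambda'\subset\Lambda,\qquad
t(\Lambda)-t(\Lambda')=[\Lambda:\Lambda'].
\end{equation}

The next lemma, and the chain $(L_j)$ in its proof, are due to Vollaard
(\cite{Vo}~\S2; compare also \cite{RTW}~\S4).

\begin{lemma}\label{Hull}
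Let $x\in\Ncal_i(k)$ have Dieudonn\'e lattice $M(L,Q)$. There is a smallest
lattice $\Lambda(x)\subset\Nbf_0$ with $L\subset\Lambda(x)_k$, and it belongs to
$\Lcal$.
\end{lemma}

\begin{proof}
Put $L_{-1}=Q$ and $L_j=L+\tau L+\dots+\tau^jL$ for $j\ge0$. By~\eqref{Point},
$L_{j-1}$ contains $\tau^jQ$, which has index $1$ in $\tau^jL$. So
$[L_j:L_{j-1}]\le1$ for all $j\ge0$. Any rational lattice containing $L$ contains
all $L_j$. Hence there is a least $e\ge0$ with $\tau L_e=L_e$, and
$L_e=\Lambda_k$ for the required lattice $\Lambda=\Lambda(x)$.

For $0\le j<e$ we have $L_{j-1}\subset L_j\cap\tau^{-1}L_j\subsetneq L_j$, so the
first inclusion is an equality. A rational lattice contained in $L_j$ is thus
contained in $L_{j-1}$. Starting from $p\Lambda_k\subset L_{e-1}$, we descend to
$p\Lambda_k\subset Q$. Now apply $\sharp$ to
$p\Lambda_k\subset Q\subset\Lambda_k$. This gives
$\Lambda_k^\sharp\subset L\subset\Lambda^\vee_k$. The first inclusion implies
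$\Lambda^\sharp\subset\Lambda$, and the second implies
$\Lambda\subset\Lambda^\vee$ by the minimality of $\Lambda$.
\end{proof}

\segment{The subfunctors $\Ncal_\Lambda$}{Strata}
For any lattice $\Gamma\subset\Nbf_0$, the Dieudonn\'e lattice $M(\Gamma,\Gamma)$
defines a $p$-divisible group $X_\Gamma$ over $\FF$ with $O_K$-action and with a
quasi-isogeny to $\Xbf$. By~\eqref{FV} its Lie algebra has type $1$. The
construction is an additive functor of the $\ZZ_{p^2}$-module $\Gamma$: a linear
map $a$ induces $a\oplus\Vcal^{-1}a\Vcal$, which commutes with $\Fcal=\Vcal$
because $\Vcal^2=p$ on $\Nbf$.

For $\Lambda\in\Lcal$ let $\Ncal_\Lambda(S)$ be the set of
$(X,\rho)\in\Ncal_i(S)$ for which the induced quasi-isogeny $X\to X_{\Lambda,S}$
is an isogeny. This is a closed condition by \cite{RZ}~Proposition~2.9. For
$x\in\Ncal_i(k)$ it says that $M(L,Q)\subset M(\Lambda_k,\Lambda_k)$. As
$Q\subset L$, we obtain
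\begin{equation}\label{Member}
x\in\Ncal_\Lambda(k)\iff\Lambda(x)\subset\Lambda .
\end{equation}

%------------------------------------------------------------------

\section{The Deligne-Lusztig variety of a vertex}

In this section and the next we fix $\Lambda\in\Lcal$ and write $V=V_\Lambda$,
$d=t(\Lambda)$ and $m=2d+1$.

\segment{Isotropic subbundles}{Isotropic}
Choose an orthonormal basis of $V$. For an $\FF$-scheme $S$, the hermitian form
extends to $V_S=V\otimes\Ocal_S$ as $\{x,y\}=\sum x_jy_j^p$. Let $U\subset V_S$
be a subbundle, that is, locally a direct summand. Its orthogonal $U^\perp$,
defined by $\{x,U\}=0$, is the subbundle
\begin{equation}\label{Perp}
U^\perp=(U^{(p)})^\circ .
\end{equation}
Here $U^{(p)}\subset\Ocal_S^m$ is the Frobenius pullback and $\circ$ is the
annihilator for the bilinear form $\sum x_jy_j$. We define two closed subschemes
of Grassmannians by
\begin{align*}
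Y_\Lambda(S)&=\{\,U\subset V_S\mid \rk U=d+1,\ U^\perp\subset U\,\},\\
Y'_\Lambda(S)&=\{\,U\subset V_S\mid \rk U=d,\ U\subset U^\perp\,\}.
\end{align*}
The first is the Deligne-Lusztig variety of \cite{VW}~(3.5). By~\eqref{Perp},
both $U\subset U^\perp$ and $(U^\circ)^\perp\subset U^\circ$ mean that
$U^{(p)}\subset U^\circ$. So there is an isomorphism
\begin{equation}\label{YY}
Y'_\Lambda\liso Y_\Lambda,\qquad U\mapsto U^\circ .
\end{equation}
These schemes are projective, and their equations depend only on $d$.

\segment{Smoothness and irreducibility}{Geometry}
The following is a special case of results of Deligne and Lusztig \cite{DL} and
of Bonnaf\'e and Rouquier \cite{BR}, whose use of the Lang covering we borrow.
See also \cite{Ch}.

\begin{lemma}\label{PropY}
$Y'_\Lambda$ is smooth and geometrically irreducible of dimension $d$.
\end{lemma}

\begin{proof}
Let $S_0\subset S$ be a square-zero thickening of affine $\FF$-schemes and let
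$U_0\in Y'_\Lambda(S_0)$. The Frobenius of $S$ factors through $S_0$.
By~\eqref{Perp}, all lifts $U\subset V_S$ of $U_0$ therefore have the same
orthogonal $E$, of rank $d+1$. The lifts in $Y'_\Lambda(S)$ are the lifts of
$U_0$ to a hyperplane in $E$. So $Y'_\Lambda$ is smooth of pure dimension $d$.

It remains to prove connectedness over $\overline{\FF}$, and we may assume
$d\ge1$. By Lang's theorem, the map $\GL_m\to\GL_m$,
$g\mapsto{}^tg^{(p)}g$, is a torsor under the finite unitary group of $V$, acting
by left multiplication. The invertible matrices with vanishing upper left
$d\times d$ block form an irreducible variety. Its preimage consists of the $g$
whose first $d$ columns span a point of $Y'_\Lambda$, and it maps equivariantly
onto $Y'_\Lambda$. So the unitary group permutes the connected components of
$Y'_\Lambda$ transitively. As $Y'_\Lambda(\FF)\neq\emptyset$, each component
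contains an $\FF$-rational point.

Let $U\ne U'$ be rational points and choose a rational vector
$v\in U'\setminus U$. Since $U$ is maximal isotropic, $T=U\cap v^\perp$ has
dimension $d-1$. The points of $Y'_\Lambda$ between $T$ and $T^\perp$ form a curve
in the projective plane of $T^\perp/T$, which is connected. This curve contains
$U$ and $T+\FF v$, and the latter meets $U'$ in a larger subspace than $U$ does.
By induction, $U$ and $U'$ lie in the same component.
\end{proof}

%------------------------------------------------------------------

\section{The functor of points of $\Ncal_\Lambda$}

\segment{Finite group schemes}{Finite}
Let $S$ be an $\FF$-scheme. Finite groups over $S$, and their subgroups, are
understood to be commutative and finite locally free. We write $\Fr$ for the
relative Frobenius. Two standard facts will be used.

\smallskip
(a) \emph{Duality} (compare \cite{Od}~\S1 and \cite{Mum}~\S23). The kernels of an
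isogeny and of its dual are Cartier dual. So the kernel $G$ of a polarization of
a $p$-divisible group $X$ carries a perfect skew-symmetric pairing. For a
subgroup $H\subset G$, the orthogonal $H^\perp$ is a subgroup, Cartier dual to
$G/H$, and $X/H^\perp$ is the dual of $X/H$. In particular, the polarization
descends to a principal polarization of $X/H$ if and only if $H$ is
\emph{Lagrangian}, that is, $H=H^\perp$. If $H\subset H^\perp$, the induced pairing
on $H^\perp/H$ is perfect. Over a perfect field, the Dieudonn\'e lattices of $X/H$
and $X/H^\perp$ are dual to each other.

\smallskip
(b) \emph{$\alpha$-groups} (\cite{SGA3}~VII$_{\rm A}$, 7.2 and 7.4;
\cite{dJ}~\S2). An $\alpha$-group is a finite group killed by Frobenius and
Verschiebung. The functor $\Lie$ is an equivalence from $\alpha$-groups to vector
bundles on $S$. Its quasi-inverse sends $E$ to the Frobenius kernel $\alpha(E)$ of
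the vector group $E$, which has order $p^{\rk E}$. Both functors respect base
change and short exact sequences, and subgroups correspond to subbundles. A
homomorphism from an $\alpha$-group to any finite group vanishes if it vanishes
on Lie algebras.

\segment{The finite group of a vertex}{GroupG}
Put $X^-=X_{\Lambda^\sharp}$ and $X^+=X_\Lambda$. By~\eqref{Dual}, $\lambda$
identifies $X^+$ with the dual of $X^-$. Thus the natural isogeny $X^-\to X^+$ is a
polarization. Its kernel $G$ has order $p^{2m}$ and is killed by $p$. The
orthogonal of an $O_K$-stable subgroup of $G_S$ is $O_K$-stable, because the
Rosati involution preserves $O_K$.

For $(X,\rho)\in\Ncal_i(S)$ the quasi-isogenies $X^-_S\to X$ and $X\to X^+_S$ are
dual to each other. If the second is an isogeny, so is the first, and its kernel
lies in $G_S$. By (a) we obtain
\begin{equation}\label{Lagr}
\Ncal_\Lambda(S)=\left\{\begin{matrix}
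\text{$O_K$-stable Lagrangian subgroups $H\subset G_S$}\\
\text{such that $\Lie(X^-_S/H)_0$ has rank $1$}
\end{matrix}\right\}.
\end{equation}

Over $\FF$ or $k$, we call the Dieudonn\'e lattice of $X^-/H$ the \emph{lattice
of $H$}. Let $G'\subset G$ be the subgroup with lattice
$M(\Lambda,\Lambda^\sharp)$, and let $G''=G/G'$. By~\eqref{Dual}, $G'$ is
Lagrangian. By~\eqref{FV}, the operator $\Fcal=\Vcal$ kills both quotients of the
chain
\[
M(\Lambda^\sharp,\Lambda^\sharp)\subset M(\Lambda,\Lambda^\sharp)\subset
M(\Lambda,\Lambda)
\]
and induces a bijection from the upper quotient to the lower one. So $G'$ and
$G''$ are $\alpha$-groups, $G'=\Ker(\Fr_G)$, and $\Fr_G$ induces an isomorphism
$G''\to G'^{(p)}$. The space $\Lie G'=\Lie G\subset\Lie X^-$ has type $1$, whereas
\[
\Lie G''=\Ker\bigl(\Lie(X^-/G')\to\Lie X^+\bigr)
=M(\Lambda,p\Lambda)/M(\Lambda^\sharp,p\Lambda)=V
\]
has type $0$.

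\segment{Subgroups attached to a subbundle}{Subgroups}
For a subbundle $U\subset V_S$ let $P_U\subset G_S$ be the preimage of
$\alpha(U)\subset G''_S$, and put $A_U=P_U^\perp$. Then
$A_U\subset G'_S\subset P_U$. These groups are $O_K$-stable, since $O_K$ acts on
$V$ by scalars. By (a) and (b), every subgroup of $G_S$ containing $G'_S$ is $P_U$
for a unique $U$, and every subgroup of $G'_S$ is $A_U$ for a unique $U$.

Over $k$, write $U=Q/\Lambda^\sharp_k$, so that
$U^\perp=Q^\sharp/\Lambda_k^\sharp$. The lattice $M(\Lambda_k,Q)$ defines a subgroup
of $G''_k$ with Lie algebra
$M(Q,p\Lambda_k)/M(\Lambda_k^\sharp,p\Lambda_k)=U$. With~\eqref{Dual} this shows
that
\begin{equation}\label{PA}
\text{$P_U$ has lattice $M(\Lambda_k,Q)$},\qquad
\text{$A_U$ has lattice $M(Q^\sharp,\Lambda_k^\sharp)$}.
\end{equation}

\begin{lemma}\label{Frob}
For every $S$ and every subbundle $U\subset V_S$, Frobenius kills $P_U/A_U$ if and
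only if $U\subset U^\perp$.
\end{lemma}

\begin{proof}
The first condition says that $P_U\subset\Fr^{-1}(A_U^{(p)})$, the preimage being
taken in $G_S$. As $\Fr$ induces an isomorphism $G''_S\to G'^{(p)}_S$, this
preimage is $P_{U'}$ for a subbundle $U'$, whose formation commutes with base
change. It is enough to show that $U'=U^\perp$.

Both $U\mapsto U'$ and $U\mapsto U^\perp$ are endomorphisms of the disjoint union
of the Grassmannians of $V$. This scheme is reduced and separated, so we may
compare them on $k$-valued points. There, by~\eqref{PA} and~\eqref{FV}, the
lattice of $P_{U'}$ is
\[
\{\,x\in M(\Lambda_k,\Lambda_k)\mid\Vcal x\in M(Q^\sharp,\Lambda_k^\sharp)\,\}
=M(\Lambda_k,Q^\sharp),
\]
and this is the lattice of $P_{U^\perp}$.
\end{proof}

\segment{Classification of the Lagrangian subgroups}{Classification}
We say that an $O_K$-stable subgroup $H\subset G_S$ \emph{lies over $U$} if
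$A_U\subset H\subset P_U$ and $H/A_U\to\alpha(U)$ is an isomorphism. Then $H$
determines $U$, since $\alpha(U)$ is its image in $G''_S$. The subgroups lying
over $U$ correspond to the $O_K$-linear splittings of
\begin{equation}\label{Seq}
0\lto G'_S/A_U\lto P_U/A_U\lto\alpha(U)\lto0 .
\end{equation}

\begin{proposition}\label{Split}
A subgroup lying over $U$ exists if and only if $U\subset U^\perp$. It is then
unique and Lagrangian. We denote it by $H_U$.
\end{proposition}

\begin{proof}
Put $C=P_U/A_U$ and $C'=G'_S/A_U$. If~\eqref{Seq} splits, then $C$ is a product of
two $\alpha$-groups, and $U\subset U^\perp$ by Lemma~\ref{Frob}.

Conversely, let $U\subset U^\perp$. Then Frobenius kills $C$. As $C$ is isomorphic
to its Cartier dual, so does Verschiebung. Thus~\eqref{Seq} is a sequence of
$\alpha$-groups. By (b) it amounts to an exact sequence of vector bundles with
$O_K$-action, whose left term has type $1$ and whose right term has type $0$. It
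has exactly one $O_K$-linear splitting, namely $(\Lie C)_0$.

Let $H$ be the resulting subgroup, so that $C=C'\times H/A_U$. The pairing on $C$
is perfect and $C'$ is its own orthogonal. Taking orthogonals gives
$C=C'\times H^\perp/A_U$. So $H^\perp$ also lies over $U$, and $H^\perp=H$ by
uniqueness.
\end{proof}

\begin{proposition}\label{Exhaust}
Every $O_K$-stable Lagrangian subgroup $H\subset G_S$ lies over a subbundle of
$V_S$.
\end{proposition}

\begin{proof}
We first show that $\hfr=\Lie H$ is a subbundle of $\Lie X^-_S$, compatibly with
base change. Let $u\colon X^-_S\to X=X^-_S/H$ be the projection. As $p$ kills $H$,
there is $v\colon X\to X^-_S$ with $vu=p$. Since $\Lie X^-$ has type $1$, we get a
complex of vector bundles
\[
\Lie X^-_S\overset{u}{\lto}(\Lie X)_1\overset{v}{\lto}\Lie X^-_S ,
\]
and $\hfr$ is the kernel of the first arrow. At a geometric point, with $M^-$ and
$M$ the Dieudonn\'e lattices of $X^-$ and $X$, the complex reads
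\[
M^-_1/pM^-_1\lto M_1/\Vcal M_0\overset{p}{\lto}M^-_1/pM^-_1 .
\]
It is exact, because $px\in pM_1^-$ implies $x\in M_1^-$. Near a point $s\in S$,
choose a subbundle $E\subset\Lie X^-_S$ whose fibre at $s$ is complementary to the
kernel of $u_s$. After shrinking $S$, the map $u$ embeds $E$ as a subbundle. The
map $(\Lie X)_1/u(E)\to\Lie X^-_S$ is injective on the fibre at $s$, hence split
injective near $s$. So $u(E)$ is the whole image of $u$, and
$\Lie X^-_S=E\oplus\hfr$ near $s$. This proves the assertion.

As $\hfr\subset\Lie G_S=\Lie G'_S$, we obtain a subgroup
$\alpha(\hfr)\subset G'_S$. It equals $A_U$ for some $U$. The map $A_U\to G_S/H$
vanishes on Lie algebras, so $A_U\subset H$ by (b). Hence
$H=H^\perp\subset P_U$. The source and target of $H/A_U\to P_U/G'_S=\alpha(U)$
both have order $p^{m-\rk\hfr}$. At a geometric point $s$ this map is injective,
because $H_s\cap G'_s$ is the subgroup of $G'_s$ with Lie algebra
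$\Lie H_s=\hfr_s$, which is $(A_U)_s$. A morphism of finite locally free schemes
which is an isomorphism on geometric fibres is an isomorphism. So $H$ lies over
$U$.
\end{proof}

\segment{The isomorphism $Y'_\Lambda\to\Ncal_\Lambda$}{Key}
It remains to impose the signature condition.

\begin{theorem}\label{Main}
For every $\FF$-scheme $S$, the map $U\mapsto X^-_S/H_U$ is a bijection
$Y'_\Lambda(S)\to\Ncal_\Lambda(S)$, functorial in $S$.
\end{theorem}

\begin{proof}
By the two propositions, $U\mapsto H_U$ is a bijection from the subbundles with
$U\subset U^\perp$ to the $O_K$-stable Lagrangian subgroups of $G_S$. It commutes
with base change by the uniqueness of $H_U$. We have $H_U+G'_S=P_U$ and
$H_U\cap G'_S=A_U$. At a geometric point, \eqref{PA} therefore shows that $H_U$
has lattice $M(Q^\sharp,Q)$, so that
\[
\Lie(X^-_k/H_U)_0=Q^\sharp/Q=U^\perp/U .
\]
Thus the vector bundle $\Lie(X^-_S/H_U)_0$ has rank $m-2\rk U$. This equals $1$
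if and only if $\rk U=d$, and we conclude by~\eqref{Lagr}.
\end{proof}

Theorem~A follows from Theorem~\ref{Main}, the isomorphism~\eqref{YY} and
Lemma~\ref{PropY}.

\begin{remark}
On geometric points the inverse of our isomorphism is
$M\mapsto U=\Vcal M_1/\Lambda_k^\sharp$. The morphism
$\Ncal_\Lambda\to Y_\Lambda$ written down in \cite{VW}~(3.7) is given on points by
$M\mapsto M_0/\Lambda_k^\sharp=U^\perp$. By~\eqref{Perp} it is our isomorphism
$\Ncal_\Lambda\cong Y_\Lambda$ followed by the Frobenius of $Y_\Lambda$, so it is
purely inseparable of degree $p^d$. This twist has to be removed to obtain an
isomorphism. The statement of Theorem~A is not affected.
\end{remark}

%------------------------------------------------------------------

\section{The Bruhat-Tits stratification}

\segment{Incidence of the strata}{Incidence}
We now let $\Lambda$ vary in $\Lcal$.

\begin{proof}[Proof of Theorem B]
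If $\Lambda'\subset\Lambda$, then $X_{\Lambda'}\to X_\Lambda$ is an isogeny, so
$\Ncal_{\Lambda'}\subset\Ncal_\Lambda$. By~\eqref{Type} and Theorem~A, the
$\Ncal_{\Lambda'}$ with $\Lambda'\subsetneq\Lambda$ are finite in number and have
smaller dimension than the irreducible scheme $\Ncal_\Lambda$. Their complement
$\Omega_\Lambda$ in $\Ncal_\Lambda$ is therefore open and dense. By
Lemma~\ref{Hull} and~\eqref{Member},
\begin{equation}\label{Open}
\Omega_\Lambda(k)=\{\,x\in\Ncal_i(k)\mid\Lambda(x)=\Lambda\,\}.
\end{equation}
If $\Ncal_{\Lambda'}\subset\Ncal_\Lambda$, we apply~\eqref{Member} to a point of
$\Omega_{\Lambda'}$ and find $\Lambda'\subset\Lambda$. This proves (1). It follows
that $\Omega_\Lambda=\Ncal^0_\Lambda$, which gives (4). Assertion (3) follows
from~\eqref{Open} and Lemma~\ref{Hull}.

For (2) put $\Gamma=\Lambda\cap\Lambda'$. If $x$ is a geometric point of
$\Ncal_\Lambda\cap\Ncal_{\Lambda'}$, the integral lattice $\Gamma$ contains
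$\Lambda(x)$, so $\Gamma\in\Lcal$. Conversely, let $\Gamma\in\Lcal$. Then
$\emptyset\ne\Ncal_\Gamma\subset\Ncal_\Lambda\cap\Ncal_{\Lambda'}$. The diagonal
map $\Gamma\to\Lambda\oplus\Lambda'$ has the free cokernel $\Lambda+\Lambda'$, so it
has a retraction. By~\eqref{Strata}, the map
$X_\Gamma\to X_\Lambda\times X_{\Lambda'}$ then has a retraction $r$. For an
$S$-valued point $X$ of $\Ncal_\Lambda\cap\Ncal_{\Lambda'}$, the quasi-isogeny
$X\to X_{\Gamma,S}$ is the composite of the homomorphism
$X\to(X_\Lambda\times X_{\Lambda'})_S$ with $r$. It is therefore an isogeny, and
$X\in\Ncal_\Gamma(S)$.
\end{proof}

\segment{Irreducible and connected components}{Components}
For connectedness we use Kneser's neighbouring lattices \cite{Kn} in place of the
theory of buildings.

\begin{proof}[Proof of Corollary C]
Let $\Lambda$ be a maximal integral lattice. If $p^a\Lambda^\vee\subset\Lambda$
with $a\ge2$, then $\Lambda+p^{a-1}\Lambda^\vee$ is integral, hence equal to
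$\Lambda$. So $\Lambda\in\Lcal$. By maximality, the form $p\{\ ,\ \}$ on
$\Lambda^\vee/\Lambda$ is anisotropic, so this space has dimension
$n-2t(\Lambda)-1\le1$. Together with~\eqref{Type}, this shows that the maximal
integral lattices are exactly the members of $\Lcal$ with
$t(\Lambda)=[(n-1)/2]$. The corresponding $\Ncal_\Lambda$ are closed and
irreducible. By Theorem~B they contain all points of $\Ncal_{i,\red}$, and none
contains another. So they are its irreducible components.

Let $\Lambda\ne\Lambda'$ be maximal integral lattices. Choose
$x\in\Lambda'\setminus\Lambda$ with $px\in\Lambda$, and put
\[
\Gamma=\{\,y\in\Lambda\mid\{y,x\}\in\ZZ_{p^2}\,\},\qquad
\Lambda''=\Gamma+\ZZ_{p^2}x .
\]
The lattice $\Lambda''$ is integral and $\Lambda+\ZZ_{p^2}x$ is not, so
$\Gamma\ne\Lambda$. As $px\in\Lambda$, the lattice $\Gamma$ has index $1$ in both
$\Lambda$ and $\Lambda''$, and
$\Gamma^\sharp=\Lambda^\sharp+\ZZ_{p^2}px\subset\Gamma$. Hence $\Gamma$ and
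$\Lambda''$ lie in $\Lcal$, and $t(\Lambda'')=t(\Lambda)$. The components
$\Ncal_\Lambda$ and $\Ncal_{\Lambda''}$ both contain $\Ncal_\Gamma$. Moreover
$\Lambda''\cap\Lambda'$ contains $\Lambda\cap\Lambda'$ and $x$. By induction on
$[\Lambda':\Lambda\cap\Lambda']$, any two components are joined by a chain of
components in which consecutive members meet. Since each of them is geometrically
irreducible, $\Ncal_{i,\red}$ is geometrically connected.
\end{proof}

%==================================================================

\end{document}
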